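\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\partial}
\newcommand{\biota}{\bar{\iota}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\hI}{\widehat{\mathfrak{I}}}
\newcommand{\fin}{\mathrm{fin}}

\title{Counting involution arrows in almost $\iota$-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short algebraic proof is given that Rostovtsev's invariant $P_\omega$ is a homomorphism $\Theta^3_\Z \to \Z$. The same method recovers the $\Z^\infty$ summand of $\Theta^3_\Z$. The stronger assertion that $P_\omega$ is a homomorphism on the whole group of almost $\iota$-complexes is shown to be false.
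\end{abstract}

\maketitle

\section{Introduction}

Gauge theory shows that the homology cobordism group $\Theta^3_\Z$ contains a $\Z^\infty$ subgroup \cite{Fur, FS} and a $\Z$ summand \cite{Fro}. Dai, Hom, Stoffregen and Truong \cite{DHST} found a $\Z^\infty$ summand using involutive Heegaard Floer homology \cite{HM, HMZ}. Their invariants factor through homomorphisms
\[
\Theta^3_\Z \longrightarrow \I \longrightarrow \hI ,
\]
where $\I$ is the group of $\iota$-complexes and $\hI$ is the group of almost $\iota$-complexes. In an almost $\iota$-complex, the involution need only commute with the differential modulo $U$. The elements of $\hI$ can be listed.

\begin{thm}[\cite{DHST}, Theorem 6.2]\label{thm:class}
Each class in $\hI$ contains exactly one standard complex $\C(a_1,b_2,\dots,a_{2m-1},b_{2m})$, where $m \ge 0$, $a_i \in \{+,-\}$ and $b_i \in \Z \setminus \{0\}$.
\end{thm}

This theorem is what allows one to define, for $n \geq 1$, the functions
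\[
\phi_n = \#\{b_i = n\} - \#\{b_i = -n\}, \qquad
P_\omega = \#\{a_i = +\} - \#\{a_i = -\}
\]
on $\hI$, as well as the function $P$ that records the grading of the last generator of the standard complex. The same symbols denote their pullbacks to $\I$ and $\Theta^3_\Z$.

\begin{thm}[\cite{DHST}, Theorems 7.17 and 7.18]\label{thm:phi}
The functions $\phi_n$ and $P$ are homomorphisms on $\hI$.
\end{thm}

\begin{cor}[\cite{DHST}, Theorem 1.1]\label{cor:summand}
The group $\Z^\infty$ is a direct summand of $\Theta^3_\Z$.
\end{cor}

Rostovtsev \cite{Ros} revisited these results using immersed curves and the arrow-sliding algorithm. His main new result is that $P_\omega$ is a homomorphism on $\Theta^3_\Z$. He derives it from the assertion that $P_\omega$ is a homomorphism on all of $\hI$ \cite[Theorem 1.5]{Ros}, which he reports as a conjecture of Dai, Hom, Stoffregen and Truong. (References to \cite{Ros} are to the arXiv version; the text of the journal version was not consulted.)

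The assertion about $\hI$ is not proven here, because it is false. The result about $\Theta^3_\Z$ is true, and it follows from a more general statement with a short proof.

\begin{thm}\label{thm:main}
Let $\C_1 = (C_1,\biota_1)$ and $\C_2$ be almost $\iota$-complexes, and suppose that $\biota_1$ is a chain map. Then
\[
P_\omega(\C_1 \otimes \C_2) = P_\omega(\C_1) + P_\omega(\C_2).
\]
In particular, $P_\omega$ is a homomorphism on $\I$ and on $\Theta^3_\Z$.
\end{thm}

The hypothesis on $\biota_1$ cannot be removed.

\begin{thm}\label{thm:counter}
Let $A = \C(-,-1,-,-1,-,-3)$ and $B = \C(-,-2,-,-4)$. Then $A \otimes B$ is locally equivalent to
\[
\C(-,-1,-,-1,-,-2,+,1,+,1,+,-4,-,-1,-,-1,-,-3).
\]
Thus $P_\omega(A \otimes B) = -3$, whereas $P_\omega(A) + P_\omega(B) = -5$.
\end{thm}

The surjectivity and independence proven for $\hI$ in \cite[Theorem 1.6]{Ros} survive the restriction to $\I$.

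\begin{thm}\label{thm:indep}
The homomorphism $P_\omega$ maps $\Theta^3_\Z$ onto $\Z$. On $\I$, it is not a finite or infinite linear combination of the $\phi_n$.
\end{thm}

Theorem~\ref{thm:main} is proven in two steps. If $\omega = 1+\biota$ is made to obey the Leibniz rule, then a product of standard complexes has a second grading, and additivity follows by taking the homogeneous part of one local map. If $\biota_1$ is a chain map, then an explicit isomorphism identifies this Leibniz product with the true one. The first step also reproves Theorem~\ref{thm:phi}, without the shift maps of \cite{DHST, Ros}. Theorem~\ref{thm:class} is used only as a statement and is not reproven.

Several ingredients come from earlier work. The second grading and the Leibniz differential are Rostovtsev's \cite[Section 4.2]{Ros}. The use of $\omega$-homology to detect the last generator is from \cite[Section 7]{DHST}, and Lemma~\ref{lem:rigid} is a weak form of the rigidity of standard complexes found in that paper. Proposition~\ref{prop:leibniz} parallels the additivity of $P$ for knot-like complexes in \cite{DHST21}. The isomorphism in Proposition~\ref{prop:untwist} is a variant of the classical untwisting of a diagonal group action; a related use appears in \cite[Proposition 2.3]{Lar}.

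\subsection*{Organization}
Section~\ref{sec:prelim} fixes conventions and proves two lemmas. Theorem~\ref{thm:main} is proven in sections~\ref{sub:leibniz} and \ref{sub:untwist}, and Theorem~\ref{thm:phi} in section~\ref{sub:phi}. Section~\ref{sec:examples} contains the two examples behind Theorems~\ref{thm:counter} and \ref{thm:indep}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\F = \Z/2$, the variable $U$ has grading $-2$, and all maps are $\F[U]$-linear. Reduction modulo $U$ is written $\widehat C$ for modules and $\hat f$ for maps.

\subsection{Almost $\iota$-complexes}

\begin{define}[\cite{DHST}, Section 3]
An \emph{almost $\iota$-complex} $(C,\biota)$ consists of:
\begin{itemize}
\item a free, finitely generated, $\Z$-graded complex $C$ over $\F[U]$ such that $U^{-1}H_*(C) \cong \F[U,U^{-1}]$, shifted so that the highest nontorsion class has grading $0$;
\item a grading preserving map $\biota : C \to C$ whose reduction is a chain map of $\widehat C$ with square homotopic to the identity.
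\end{itemize}
A \emph{local map} is a grading preserving chain map that induces an isomorphism on $U^{-1}H_*$ and whose reduction commutes with the involutions up to homotopy. Two complexes are \emph{locally equivalent}, written $\sim$, if there are local maps in both directions.
\end{define}

The classes form an abelian group $\hI$ under the product $(C_1 \otimes C_2, \biota_1 \otimes \biota_2)$ \cite[Section 3]{DHST}. The group $\I$ is defined in the same way, with the conditions on the involutions imposed before reducing modulo $U$. In particular, the involution of an $\iota$-complex is a chain map. The assignment $Y \mapsto (CF^-(Y),\iota)$, with shifted grading, is a homomorphism $\Theta^3_\Z \to \I$ \cite[Theorem 1.8]{HMZ}.

Put $\omega = 1 + \biota$. On a product, $\omega$ is given by
\begin{equation}\label{eq:omega}
\omega_\otimes = \omega_1 \otimes 1 + \biota_1 \otimes \omega_2
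= \omega_1 \otimes 1 + 1 \otimes \omega_2 + \omega_1 \otimes \omega_2 .
\end{equation}

A complex is \emph{reduced} if $\hat\p = 0$. For reduced complexes all homotopies vanish modulo $U$. The conditions on the involution and on a local map then become $\hat\omega^2 = 0$ and $\hat f \hat\omega = \hat\omega \hat f$. Local maps between reduced complexes therefore act on the \emph{$\omega$-homology}
\[
H_\omega = \ker \hat\omega / \im \hat\omega .
\]

\begin{lem}\label{lem:reduce}
An almost $\iota$-complex whose involution is a chain map is locally equivalent to a reduced one with the same property.
\end{lem}

\begin{proof}
By Smith normal form, $C$ is the direct sum of a reduced complex $C'$ and a contractible complex. The inclusion $i$ and the projection $\pi$ of $C'$ are inverse homotopy equivalences. Hence the chain map $\pi \biota i$ makes $C'$ an almost $\iota$-complex for which $i$ and $\pi$ are local maps.
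\end{proof}

\subsection{Standard complexes}

\begin{define}[\cite{DHST}, Definition 4.1]
The \emph{standard complex} $\C(a_1,\dots,b_{2m})$ has generators $T_0,\dots,T_{2m}$, with $T_0$ in grading $0$. Consecutive generators are joined by one \emph{arrow}:
\[
\begin{array}{llll}
\omega T_i = T_{i-1} & \text{if } a_i = +, \qquad & \p T_i = U^{b_i} T_{i-1} & \text{if } b_i > 0,\\[2pt]
\omega T_{i-1} = T_i & \text{if } a_i = -, & \p T_{i-1} = U^{|b_i|} T_i & \text{if } b_i < 0.
\end{array}
\]
All other values of $\omega$ and $\p$ on generators are zero. The \emph{length} of a $\p$-arrow is $|b_i|$. The \emph{initial} generator is $T_0$, and the \emph{final} generator is $T_\fin = T_{2m}$.
\end{define}

The $\omega$-arrows pair off all generators except $T_\fin$, so $H_\omega$ is spanned by $T_\fin$. The $\p$-arrows pair off all generators except $T_0$, so the span of $T_0$ is a summand of the chain complex whose complement is acyclic after inverting $U$. The same holds for a product of two standard complexes, whose initial generator is taken to be the product of the two initial generators. This gives a test for locality.
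\begin{itemize}
\item[$(*)$] A grading preserving chain map $f$ between such complexes is an isomorphism on $U^{-1}H_*$ if and only if the matrix entry of $\hat f$ between the initial generators is $1$.
\end{itemize}

\begin{lem}\label{lem:rigid}
Let $S$ be a standard complex that is locally equivalent to a reduced complex $M$. Then every local map $f : S \to M$ is nonzero on $H_\omega$.
\end{lem}

\begin{proof}
Choose a local map $g : M \to S$, and let $c_i \in \F$ be the coefficient of $T_i$ in $gf(T_i)$. By $(*)$, $c_0 = 1$.

Suppose there is an arrow $\p T_i = U^k T_j$. No other generator has $T_j$ in its differential, so comparing the coefficients of $T_j$ in $gf(\p T_i) = \p\, gf(T_i)$ gives $c_j = c_i$. The same comparison modulo $U$ applies to an arrow $\omega T_i = T_j$. Hence every $c_i$ is $1$. Since $gf$ acts on $H_\omega(S)$ by the last coefficient $c_{2m}$, the map $f$ is nonzero on $H_\omega$.
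\end{proof}

\section{Homomorphisms to $\Z$}

In this section, $A$ and $B$ are arbitrary standard complexes, with final generators $x_\fin$ and $y_\fin$.

\subsection{The Leibniz product}\label{sub:leibniz}

\begin{define}
The \emph{Leibniz product} $\C_1 \boxtimes \C_2$ of two reduced almost $\iota$-complexes is the chain complex $C_1 \otimes C_2$ equipped with
\[
\omega_\boxtimes = \omega_1 \otimes 1 + 1 \otimes \omega_2 .
\]
\end{define}

Since $\omega_\boxtimes^2 \equiv 0 \bmod U$, this is again a reduced almost $\iota$-complex. If $f$ is a local map between reduced complexes, then $f \otimes 1$ is a local map between their Leibniz products with $\C_2$. So $\boxtimes$ respects local equivalence.

\begin{lem}\label{lem:final}
Let $M$ be $A \boxtimes B$ or $A \otimes B$, and let $S$ be its standard representative. For every local map $f : S \to M$, the generator $x_\fin \otimes y_\fin$ appears in $\hat f(T_\fin)$.
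\end{lem}

\begin{proof}
By the K\"unneth formula over $\F$, the generator $x_\fin \otimes y_\fin$ spans $H_\omega(A \boxtimes B)$. It appears in no element of $\im \hat\omega_\boxtimes$. The same is true for $A \otimes B$. Indeed, $\omega_\otimes = \omega_\boxtimes \circ (\biota \otimes 1)$, and $\biota \otimes 1$ is an automorphism commuting with $\omega_\boxtimes$, so $\hat\omega_\otimes$ and $\hat\omega_\boxtimes$ have the same kernel and image. By Lemma~\ref{lem:rigid}, $\hat f(T_\fin)$ equals $x_\fin \otimes y_\fin$ plus an element of $\im\hat\omega$.
\end{proof}

Give each standard complex a second grading $q$, with $q(U) = 0$ and
\[
q(T_i) = \#\{ j \le i : a_j = + \} - \#\{ j \le i : a_j = - \}.
\]
Then $\p$ preserves $q$ and $\omega$ lowers it by one. Also $q(T_0) = 0$ and $q(T_\fin) = P_\omega$.

\begin{prop}\label{prop:leibniz}
$P_\omega(A \boxtimes B) = P_\omega(A) + P_\omega(B)$.
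\end{prop}

\begin{proof}
Grade $A \boxtimes B$ by $q(x \otimes y) = q(x) + q(y)$. Here too $\p$ preserves $q$ and $\omega_\boxtimes$ lowers it by one. Let $f : S \to A \boxtimes B$ be a local map from the standard representative, and let $f_0$ be the component of $f$ that preserves $q$.

Since $\p$ and $\omega$ are homogeneous, $f_0$ is a chain map commuting with $\omega$ modulo $U$. Both initial generators have $q = 0$, so $f_0$ is local by $(*)$. By Lemma~\ref{lem:final}, $x_\fin \otimes y_\fin$ appears in $f_0(T_\fin)$. Therefore $q(T_\fin) = q(x_\fin) + q(y_\fin)$.
\end{proof}

\subsection{Untwisting the tensor product}\label{sub:untwist}

The term $\omega_1 \otimes \omega_2$ in \eqref{eq:omega} lowers $q$ by two, so the last proof does not apply directly to $A \otimes B$. This term can be removed when one involution is a chain map.

\begin{prop}\label{prop:untwist}
Let $\C_1 = (C_1,\biota_1)$ be a reduced almost $\iota$-complex in which $\biota_1$ is a chain map. Then $\C_1 \boxtimes B \cong \C_1 \otimes B$.
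\end{prop}

\begin{proof}
The determinant of $\biota_1$ has grading $0$ and is nonzero modulo $U$, so $\biota_1$ is invertible. For $x \in C_1$ and a generator $y$ of $B$, set
\[
\Phi(x \otimes y) = \biota_1^{\,-q(y)} x \otimes y .
\]
This is a grading preserving automorphism of the underlying module. It is a chain map, because $\biota_1$ is a chain map and the differential of $B$ preserves $q$. Since $\omega$ lowers $q$ by one on $B$, equation~\eqref{eq:omega} gives
\[
\Phi\, \omega_\boxtimes (x \otimes y)
= \omega_1 \biota_1^{\,-q(y)} x \otimes y + \biota_1^{\,1-q(y)} x \otimes \omega y
= \omega_\otimes \Phi(x \otimes y). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce}, assume that $\C_1$ is reduced. Let $A$ and $B$ be the standard representatives of $\C_1$ and $\C_2$. By Proposition~\ref{prop:untwist},
\[
\C_1 \otimes \C_2 \;\sim\; \C_1 \otimes B \;\cong\; \C_1 \boxtimes B \;\sim\; A \boxtimes B ,
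\]
and Proposition~\ref{prop:leibniz} gives the formula. Every $\iota$-complex satisfies the hypothesis, so $P_\omega$ is a homomorphism on $\I$, and hence on $\Theta^3_\Z$.
\end{proof}

\subsection{The maps $\phi_n$ and $P$}\label{sub:phi}

Fix $n \ge 1$. Replace $q$ by the grading $p$ with $p(U) = 0$ and
\[
p(T_i) = \#\{ j \le i : b_j = n \} - \#\{ j \le i : b_j = -n \},
\]
extended additively to products and with the opposite sign to duals. Then $p(T_0) = 0$ and $p(T_\fin) = \phi_n$. The $\p$-arrows of length $n$ lower $p$ by one, and all other arrows preserve it. Now $\omega_\otimes$ is homogeneous but $\p$ is not. The next lemma makes up for this.

\begin{lem}\label{lem:lift}
Let $S$ be a standard complex and let $f : S \to A \otimes B$ be a grading preserving chain map. Then the component of $\hat f$ that preserves $p$ is the reduction of a grading preserving chain map $f_0$.
\end{lem}

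\begin{proof}
Chain maps are the cycles of $S^\vee \otimes A \otimes B$. Each of the three factors is a direct sum of one generator with zero differential and of complexes consisting of a single $\p$-arrow. Their product is thus a direct sum of products $L$ of such pieces. Let $Z \subset \widehat L$ be the reduction of $\ker \p|_L$. It will be shown that $Z$ is spanned by elements homogeneous for $p$.

This is clear if $\p|_L = 0$. Otherwise, let $k$ be the least length of an arrow in $L$, and write $\p|_L = U^k D$. Choose a factor $\p T = U^k T'$ of $L$. Let $H$ act on it by $T' \mapsto T \mapsto 0$, and on the other factors by the identity. Then $D^2 = 0$ and $DH + HD = 1$, so $\ker \p|_L = \im D$ and $Z = \im \widehat D$. Only arrows of length $k$ contribute to $\widehat D$, so $\widehat D$ is homogeneous for $p$, and so is its image.

Hence the required component of $\hat f$ lifts to a cycle. Let $f_0$ be the part of that cycle in homological grading $0$.
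\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Let $f : S \to A \otimes B$ be a local map from the standard representative, and take $f_0$ as in Lemma~\ref{lem:lift}. Since $\omega$ preserves $p$ on both complexes, $\hat f_0$ commutes with $\hat\omega$. By $(*)$, $f_0$ is local. Lemma~\ref{lem:final} gives $p(T_\fin) = p(x_\fin) + p(y_\fin)$, so $\phi_n$ is additive. Summing the changes of grading along a standard complex gives $P = \sum_n (1-2n)\phi_n$, so $P$ is additive as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:summand}]
The Brieskorn sphere $\Sigma(2n+1,4n+1,4n+3)$ has class $\C(-,n)$; see \cite[Section 2.2]{DHST}, which draws on \cite{Sto, DM}. So the homomorphism $(\phi_n)_{n} : \Theta^3_\Z \to \bigoplus_n \Z$ is onto. It splits because its target is free.
\end{proof}

\section{Two examples}\label{sec:examples}

\subsection{The failure of additivity on $\hI$}

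Let $A$ and $B$ now be the complexes of Theorem~\ref{thm:counter}:
\begin{gather*}
A: \quad x_0 \xrightarrow{\omega} x_1 \xrightarrow{U} x_2 \xrightarrow{\omega} x_3 \xrightarrow{U} x_4 \xrightarrow{\omega} x_5 \xrightarrow{U^3} x_6, \\
B: \quad y_0 \xrightarrow{\omega} y_1 \xrightarrow{U^2} y_2 \xrightarrow{\omega} y_3 \xrightarrow{U^4} y_4 .
\end{gather*}
An arrow labelled $U^k$ is a $\p$-arrow of length $k$. The $x_i$ have gradings $0,0,1,1,2,2,7$, and the $y_j$ have gradings $0,0,3,3,10$. Write $z_{ij} = x_i \otimes y_j$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The following two tables define $35$ homogeneous elements of $A \otimes B$. Each relation in a right-hand column follows by direct substitution from the Leibniz rule for $\p$ or from \eqref{eq:omega}. Congruences are modulo $U$.
\[
\begin{array}{l|l}
T_0 = z_{00} & \p T_0 = 0\\
T_1 = z_{10}+z_{01}+z_{11} & \omega T_0 \equiv T_1\\
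T_2 = z_{20}+z_{21}+U(z_{02}+z_{12}) & \p T_1 = U T_2\\
T_3 = z_{30}+z_{21} & \omega T_2 \equiv T_3\\
T_4 = z_{40}+Uz_{22} & \p T_3 = U T_4\\
T_5 = z_{50}+z_{41}+z_{51}+U(z_{32}+z_{33}) & \omega T_4 \equiv T_5\\
T_6 = z_{52}+z_{43}+U(z_{60}+z_{61})+U^3z_{34} & \p T_5 = U^2 T_6\\
T_7 = z_{42}+z_{43}+U^3(z_{24}+z_{34}) & \omega T_7 \equiv T_6\\
T_8 = z_{32}+z_{23}+z_{33} & \p T_8 = U T_7\\
T_9 = z_{22}+U^3z_{04} & \omega T_9 \equiv T_8\\
T_{10} = z_{12}+z_{03} & \p T_{10} = U T_9\\
T_{11} = z_{02}+z_{03} & \omega T_{11} \equiv T_{10}\\
T_{12} = z_{04} & \p T_{11} = U^4 T_{12}\\
T_{12+i} = z_{i4} \quad (1 \le i \le 6) & T_{12},\dots,T_{18} \text{ have the arrows of } A
\end{array}
\]
\[
\begin{array}{l|l}
N_0 = z_{00}+z_{01} & \p N_0 = U^2 N_{15}\\
N_1 = z_{10}+z_{01} & \omega N_0 \equiv N_1\\
N_2 = z_{20}+Uz_{02} & \p N_1 = U N_2\\
N_3 = z_{30}+z_{21}+z_{31} & \omega N_2 \equiv N_3\\
N_4 = z_{40}+z_{41}+U(z_{22}+z_{32}) & \p N_3 = U N_4\\
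N_5 = z_{50}+z_{41}+Uz_{32} & \omega N_4 \equiv N_5\\
N_6 = z_{60} & \p N_5 = U^3 N_6\\
N_7 = z_{61} & \omega N_6 \equiv N_7\\
N_8 = z_{62} & \p N_7 = U^2 N_8\\
N_9 = z_{63}+Uz_{54} & \omega N_8 \equiv N_9\\
N_{10} = z_{52}+z_{43}+z_{53}+Uz_{61}+U^3z_{34} & \p N_{10} = U^3 N_9\\
N_{11} = z_{42}+U^3z_{24} & \omega N_{11} \equiv N_{10}\\
N_{12} = z_{32}+z_{23} & \p N_{12} = U N_{11}\\
N_{13} = z_{22}+z_{23}+U^3(z_{04}+z_{14}) & \omega N_{13} \equiv N_{12}\\
N_{14} = z_{12}+z_{03}+z_{13} & \p N_{14} = U N_{13}\\
N_{15} = z_{02} & \omega N_{15} \equiv N_{14}
\end{array}
\]

These elements form a basis. Since they are homogeneous, it suffices to check this modulo $U$. The elements $T_{12},\dots,T_{18}$ and $N_6,\dots,N_9$ reduce to the eleven $z_{ij}$ with $i = 6$ or $j = 4$. The other $24$ fall into six groups of four, indexed by $i \in \{0,2,4\}$ and $j \in \{0,2\}$. The group $(i,j)$ reduces to
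\[
z_{ij}, \qquad z_{ij}+z_{i,j+1}, \qquad z_{i+1,j}+z_{i,j+1}, \qquad z_{i+1,j}+z_{i,j+1}+z_{i+1,j+1},
\]
which is a basis for the span of $z_{ij}$, $z_{i+1,j}$, $z_{i,j+1}$ and $z_{i+1,j+1}$.

The target of each $\p$-relation is a cycle, because $\p^2 = 0$ and the module is free. The target of each $\omega$-relation is killed by $\omega$ modulo $U$, and $\omega T_{18} = 0$. The tables therefore determine $\p$ and $\hat\omega$ completely.

It follows that $A \otimes B = S \oplus N$ as a chain complex, where $S$ is spanned by the $T_i$ and $N$ by the $N_i$, and that $\hat\omega$ preserves both summands. The complex $U^{-1}N$ is acyclic. The differential of $S$ and the map $\hat\omega$ on it are those of the standard complex in the statement. So the inclusion of $S$ and the projection onto $S$ give the asserted local equivalence. That standard complex has three signs $a_i = +$ and six signs $a_i = -$, while $P_\omega(A) = -3$ and $P_\omega(B) = -2$.
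\end{proof}

\begin{rem}
In \cite{Ros}, the products $A \otimes B$ and $A \boxtimes B$ arise as the left and right module structures on one bimodule. Proposition 4.26 there asserts that they always have the same standard representative. This is the step that fails: in the example above, $P_\omega(A \boxtimes B) = -5$ by Proposition~\ref{prop:leibniz}. The discrepancy is visible in the closed loop $N$, which has five $\omega$-arrows in one direction and three in the other, and so admits no grading $q$.
\end{rem}

\subsection{Independence on $\I$}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
The class $\C(-,n)$ is realized by a Brieskorn sphere, and it has $P_\omega = -1$ and $\phi_k = \delta_{kn}$. This proves surjectivity. It also shows that a relation $P_\omega = \sum_n c_n \phi_n$ on $\I$ would force $c_n = -1$ for all $n$.

Consider the complex with generators $T_0,T_1,T_2,T_3,T_4,v,w$ in gradings $0$, $0$, $1$, $1$, $-4$, $-2$, $3$, and with
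\begin{gather*}
\p T_1 = U T_2, \qquad \p T_4 = U^3 T_3, \qquad \p v = U^3 w, \\
\omega T_1 = T_0, \qquad \omega T_3 = T_2 + Uw, \qquad \omega T_4 = U^2 T_1 + Uv, \qquad \omega v = U T_0 ,
\end{gather*}
all other values being zero. Both $\p\omega$ and $\omega\p$ send $T_4$ to $U^3T_2 + U^4 w$ and vanish on the other generators. Also $\omega^2 = 0$. So this is an $\iota$-complex.

Modulo $U$, the map $\omega$ preserves the span of the $T_i$ and vanishes on $v$ and $w$. Inclusion and projection then show that the class of this complex in $\hI$ is $\C(+,-1,+,3)$. This class has $P_\omega = 2$ and $\sum_n \phi_n = 0$, so no such relation exists.
\end{proof}

\begin{rem}
It is not claimed that the last complex comes from a homology sphere. Whether $P_\omega$ differs from $-\sum_n \phi_n$ on $\Theta^3_\Z$ itself is not decided here or in \cite{Ros}.
\end{rem}

\begin{thebibliography}{DHST23}

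\bibitem[DHST21]{DHST21}
I.~Dai, J.~Hom, M.~Stoffregen and L.~Truong, \emph{More concordance homomorphisms from knot Floer homology}, Geom. Topol. \textbf{25} (2021), 275--338.

\bibitem[DHST23]{DHST}
I.~Dai, J.~Hom, M.~Stoffregen and L.~Truong, \emph{An infinite-rank summand of the homology cobordism group}, Duke Math. J. \textbf{172} (2023), 2365--2432; arXiv:1810.06145.

\bibitem[DM19]{DM}
I.~Dai and C.~Manolescu, \emph{Involutive Heegaard Floer homology and plumbed three-manifolds}, J. Inst. Math. Jussieu \textbf{18} (2019), 1115--1155.

\bibitem[FS90]{FS}
R.~Fintushel and R.~Stern, \emph{Instanton homology of Seifert fibred homology three spheres}, Proc. London Math. Soc. \textbf{61} (1990), 109--137.

\bibitem[Fr{\o}02]{Fro}
K.~Fr{\o}yshov, \emph{Equivariant aspects of Yang--Mills Floer theory}, Topology \textbf{41} (2002), 525--552.

\bibitem[Fur90]{Fur}
M.~Furuta, \emph{Homology cobordism group of homology 3-spheres}, Invent. Math. \textbf{100} (1990), 339--355.

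\bibitem[HM17]{HM}
K.~Hendricks and C.~Manolescu, \emph{Involutive Heegaard Floer homology}, Duke Math. J. \textbf{166} (2017), 1211--1299.

\bibitem[HMZ18]{HMZ}
K.~Hendricks, C.~Manolescu and I.~Zemke, \emph{A connected sum formula for involutive Heegaard Floer homology}, Selecta Math. \textbf{24} (2018), 1183--1245.

\bibitem[Lar19]{Lar}
T.~Large, \emph{Equivariant Floer theory and double covers of three-manifolds}, arXiv:1910.12119.

\bibitem[Ros20]{Ros}
D.~Rostovtsev, \emph{Almost $\iota$-complexes as immersed curves}, arXiv:2012.07189; journal version in Quantum Topol., doi:10.4171/QT/219.

\bibitem[Sto17]{Sto}
M.~Stoffregen, \emph{Manolescu invariants of connected sums}, Proc. London Math. Soc. \textbf{115} (2017), 1072--1117.

\end{thebibliography}

\end{document}
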